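# A short proof that hyperbolic extensions stay close to hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ontaneda proved that the hyperbolic extension of a metric radially close to hyperbolic is again radially close to hyperbolic. We give a short, self-contained proof. The idea is to measure the given metric against a sinh-warped model instead of the exponential one. The extension of this model can be computed exactly, and the error term is merely reparametrized. The resulting constants do not depend on any dimension.

## 1. Introduction

### Definitions

We follow [1]. A point $o$ of a complete Riemannian manifold $(M^n,h)$ is a *center* if $\exp_o$ is a diffeomorphism. In polar coordinates $(u,r)\in\mathbb S^{n-1}\times(0,\infty)$ we then have $h=dr^2+h_r$. Write $B_a$ for the ball of radius $a$ about the center. For $k\ge1$, the *hyperbolic extension* $\mathcal E_k(M)$ is $\mathbb H^k\times M$ with the metric
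$$g=\cosh^2r\;\sigma_{\mathbb H^k}+h .$$
Every point of $\mathbb H^k=\mathbb H^k\times\{o\}$ is a center of $\mathcal E_k(M)$; we reprove this in Step 1.

For $\xi>0$, the model in any dimension is
$$T_\xi=\{(z,t):|z|<1,\ |t|<1+\xi\},\qquad \sigma=dt^2+e^{2t}|dz|^2 .$$
The $C^2$ norm $\|F\|$ is the supremum of the absolute values of $F$ and of its partial derivatives of orders one and two. For a tensor we take the maximum over its coefficients.

A *radial chart of excess $\xi$ at $p$* is a chart $\phi:T_\xi\to M\setminus\{o\}$ with $\phi(0,0)=p$ and of the form $\phi(z,t)=(u(z),r_0+t)$. Its existence forces $r_0\ge1+\xi$. Its *error* is $\|\phi^*h-\sigma\|$. A set is *radially $\epsilon$-close to hyperbolic with excess $\xi$* if each of its points has such a chart with error less than $\epsilon$.

Finally, $M$ is *$(B_a,\epsilon)$-close to hyperbolic with excess $\xi$* if $h=dr^2+\sinh^2r\,|du|^2$ on $B_a$, and $M\setminus B_{a-1-\xi}$ is radially $\epsilon$-close to hyperbolic with excess $\xi$.

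### Results

**Theorem A.** *For each $\xi>0$ there is $C=C(\xi)$ with the following property. Let $S\subset M\setminus\{o\}$ be radially $\epsilon$-close to hyperbolic with excess $\xi$. Then $\mathbb H^k\times(S\setminus B_a)\subset\mathcal E_k(M)$ is radially $\eta$-close to hyperbolic, with respect to any point of $\mathbb H^k$, provided*
$$\eta\ge C(\epsilon+e^{-a}).$$
*The excess can be any $\xi'$ with $0<\xi'\le\xi-16e^{-a}$. It can also be $\xi/2$, whatever the value of $a$.*

**Theorem B.** *For each $\xi>0$ there is $C_2=C_2(\xi)$ with the following property. Let $M$ be $(B_a,\epsilon)$-close to hyperbolic with excess $\xi$. Suppose that $a\ge\log(1/\epsilon)$ and $\xi'=\xi-e^{-a/2}>0$. Then $\mathcal E_k(M)$ is $(B_a,C_2\epsilon)$-close to hyperbolic with excess $\xi'$.*

### Previous work

Both theorems are due to Ontaneda [1], with weaker constants. In his Theorem A, $C$ depends on $k$ and $\xi$. In place of $16$ he has a constant $L(k,\xi)$ that is doubly exponential in $\xi$. In his Theorem B, $C_2$ depends on $n,k,\xi$, and the threshold for $a$ is larger. Theorem B is an ingredient of his Riemannian hyperbolization [3], which refers to [1] for the proof. I know of no essentially different proof.

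The proof in [1] has four parts:

1. Convexity arguments identify the rays of $\mathcal E_k(M)$ (Section 3).
2. An estimate for charts of $\mathbb H^{k+1}$ is imported from the theory of slow families of metrics in [2] (Lemma 5.3).
3. Hyperbolic trigonometry shows that, in these charts, $r$ is exponentially $C^2$-close to $r_0+t$ (Lemma 5.5 and Appendix A).
4. That estimate is propagated through the metric, derivative by derivative (Claim 5.8 and Appendix B).

### What is new

We keep Ontaneda's idea of combining a chart of $\mathbb H^{k+1}$ with the given chart of $M$, but we change the reference metric. The law of sines makes sinh-warping compatible with hyperbolic extension, as observed in [4, §0.4]. We use this to obtain the exact formula (6) below.

In that formula the function $r$ occurs only inside a term that is already small. So we need only that its derivatives are *bounded*. The central estimate of [1], part 3, is not needed, and neither is its propagation in part 4. Parts 1 and 2 are replaced by the standard formulas for Fermi coordinates and stereographic projection. No result of [1]–[4] is used.

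Section 2 proves Theorem A, and Section 3 proves Theorem B. Section 4, which neither proof needs, gives a numerical value for $C$. It also improves $e^{-a}$ to the optimal $e^{-2a}$ when $C$ may depend on the dimensions.

**Notation.** In Sections 2 and 3, $F=O(\lambda)$ means $\|F\|\le K\lambda$, where $K$ depends only on $\xi$. These estimates can be multiplied, since $\|FG\|\le4\|F\|\|G\|$.

## 2. Proof of Theorem A

### Step 1. Polar coordinates

Identify $M$ with $\mathbb R^n$ by $(u,r)\mapsto(\sinh r)u$. Identify each $\mathbb H^l$ with $\mathbb R^l$ in the same way; these are the spatial coordinates of the hyperboloid model. Put the chosen point of $\mathbb H^k$ at the origin. The map
$$\Psi\big(q,(\sinh r)u\big)=\big((\cosh r)q,\ (\sinh r)u\big)$$
is a diffeomorphism $\mathbb H^k\times M\to\mathbb R^{k+n}$. When $M=\mathbb H^n$, it is the usual isometry $\mathcal E_k(\mathbb H^n)\to\mathbb H^{k+n}$ given by Fermi coordinates.

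For $r>0$ write $((\cosh r)q,\sinh r)=(\sinh s)\,\omega$, with $s>0$ and $\omega$ in the open upper hemisphere of $\mathbb S^k$. The case $n=1$ of the isometry says that $\cosh^2r\,\sigma_{\mathbb H^k}+dr^2=ds^2+\sinh^2s\,|d\omega|^2$. So for any $M$, in the coordinates $(\omega,u,s)$,
$$g=ds^2+\sinh^2s\,|d\omega|^2+h_r,\qquad \sinh r=\omega_{k+1}\sinh s. \tag{1}$$

The only differential in $h_r$ is $du$, so the $s$-curves are unit speed geodesics. Under $\Psi$ they become the curves $s\mapsto(\sinh s)\Omega$, where $\Omega=(\omega_1,\dots,\omega_k,\omega_{k+1}u)$. These $\Omega$ are dense in $\mathbb S^{k+n-1}$. By continuity, $\Psi(\exp(s\Omega))=(\sinh s)\Omega$ for every unit vector $\Omega$. Hence the origin is a center of $\mathcal E_k(M)$, with polar coordinates $(\Omega,s)$.

### Step 2. The chart

Fix $p\in\mathbb H^k\times S$. Let $\phi(y,t)=(u(y),r_0+t)$ be a radial chart of excess $\xi$ and error less than $\epsilon$ at its projection to $M$. Let $(\omega^0,u(0),s_0)$ be the coordinates of $p$. Then $s_0\ge r_0\ge1+\xi$, so
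$$\tau:=\frac1{\sinh s_0}\ \le\ \delta:=\frac1{\sinh r_0}\ <\ 1,\qquad \delta=O(e^{-r_0}).$$

Identify $(\omega^0)^\perp$ isometrically with $\mathbb R^k$, and use stereographic coordinates about $\omega^0$:
$$\omega(x)=(2f-1)\,\omega^0+\tau f\,x,\qquad f=\frac1{1+\tau^2|x|^2/4},\qquad |d\omega|^2=\tau^2f^2|dx|^2. \tag{2}$$
By (1), $\omega^0_{k+1}=\tau/\delta$. Therefore
$$m(x):=\frac{\omega_{k+1}(x)}{\omega^0_{k+1}}=2f-1+f\,v\cdot x$$
for a fixed vector $v$ with $|v|\le\delta$. Since $\omega$ is $\tau$-Lipschitz, we also have $|m(x)-1|\le\delta|x|$. In particular, $\omega(x)$ lies in the upper hemisphere for $|x|<1$.

We can thus define, in the coordinates $(\omega,u,s)$,
$$\Phi(x,y,t)=\big(\omega(x),\,u(y),\,s_0+t\big),\qquad |x|<1,\quad |y|<1,\quad |t|<1+\xi .$$
With $z=(x,y)$, the restriction of $\Phi$ to $T_\xi$ is a radial chart at $p$.

### Step 3. An exact formula

Put
$$W_c(t)=\frac{\sinh(c+t)}{\sinh c}=e^t+(\coth c-1)\sinh t .$$
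On $|x|<1$, $|t|<1+\xi$, the formulas for $W_c$, $f$ and $m$ give
$$W_{r_0},\,W_{s_0}=e^t+O(\delta^2),\qquad f=1+O(\delta^2),\qquad m=1+v\cdot x+O(\delta^2)=1+O(\delta). \tag{3}$$
For $f$, use $0<f\le1$ and $\partial_if=-\frac12\tau^2x_if^2$.

Now measure the given metric against $W_{r_0}$ instead of $e^t$. That is, define $E=\sum E_{ij}(y,t)\,dy_i\,dy_j$ by
$$u^*h_{r_0+t}=W_{r_0}(t)^2|dy|^2+E(y,t). \tag{4}$$
The hypothesis and (3) give $E=O(\epsilon+\delta^2)$ on $T_\xi$.

Write $r\circ\Phi=r_0+\rho(x,t)$. Dividing the second equation of (1) by its value at $p$ gives
$$W_{r_0}(\rho)=m(x)\,W_{s_0}(t). \tag{5}$$
Substituting (2), (4) and (5) into (1), we obtain
$$\boxed{\ \Phi^*g=dt^2+W_{s_0}(t)^2\big(f^2|dx|^2+m^2|dy|^2\big)+E\big(y,\rho(x,t)\big).\ } \tag{6}$$
By (3), this is $\sigma+O(\delta)+E(y,\rho)$. It remains to check that substituting $\rho$ for $t$ keeps $E$ small.

### Step 4. The substitution

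The function $r$ is 1-Lipschitz and the $t$-curves have unit speed, so $|\rho(0,t)|\le|t|$. Since $(\log\sinh)'\ge1$, equation (5) gives
$$|\rho(x,t)-\rho(0,t)|\le|\log m(x)|\le\frac{\delta|x|}{1-\delta}=\frac{|x|}{\sinh r_0-1}\le16e^{-r_0}|x| .$$
The last inequality holds because $e^{-c}(\sinh c-1)$ is increasing and exceeds $1/16$ at $c=1$. Hence $|\rho|<1+\xi$ on the part $V$ of the domain of $\Phi$ where
$$|t|+16e^{-r_0}|x|<1+\xi .$$

Equation (5) reads $\delta\sinh r=F$, where $F=mW_{s_0}=O(1)$. Differentiating in any of the variables $(x,t)$ gives
$$\partial_i\rho=\frac{\partial_iF}{\delta\cosh r},\qquad \partial_i\partial_j\rho=\frac{\partial_i\partial_jF}{\delta\cosh r}-\tanh r\;\partial_i\rho\,\partial_j\rho. \tag{7}$$
On $V$ we have $1/(\delta\cosh r)\le e^{-\rho}\le e^{1+\xi}$. So $\rho=O(1)$ there.

By the chain rule, a derivative of order at most two of $E_{ij}(y,\rho(x,t))$ is a sum of at most two terms. Each is a derivative of $E_{ij}$ of order at most two, multiplied by at most two of the quantities (7). Thus $E(y,\rho)=O(\epsilon+\delta^2)$ on $V$, and (6) yields
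$$\Phi^*g=\sigma+O(\epsilon+e^{-r_0})\quad\text{on }V. \tag{8}$$

If $r_0\ge a$ and $0<\xi'\le\xi-16e^{-a}$, then $T_{\xi'}\subset V$. So $\Phi|_{T_{\xi'}}$ is the required chart of excess $\xi'$.

### Step 5. Small values of $a$

It remains to obtain excess $\xi/2$ for every $a$. (Small values of $a$ are set aside in [1], in Remark 3 after Theorem A.) For $\kappa>0$ put
$$U_\kappa=\{(z,t)\in T_\xi:\ |t|+\kappa|z|<1+\xi\}.$$

**Observation.** *Suppose a radial chart at $p$ has error at most $\eta$ on $U_\kappa$, and let $0<\xi'<\xi$. Then there is a radial chart at $p$ of excess $\xi'$ whose error is at most $\eta$ if $\kappa\le\xi-\xi'$, and at most $\eta+4e^{2+2\xi}$ otherwise.*

In the first case, restrict the chart. In the second, precompose it with $(z,t)\mapsto(\theta z,t)$, where $\theta=(\xi-\xi')/\kappa<1$. This map sends $T_{\xi'}$ into $U_\kappa$. Pulling back by it does not increase norms, and changes $\sigma$ by at most $4e^{2+2\xi}$. This proves the observation.

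Apply it to (8), with $\kappa=16e^{-a}$ and $\xi'=\xi/2$. The extra term occurs only when $1<32e^{-a}/\xi$, and it is then $O(e^{-a})$. Theorem A is proved. ∎

## 3. Proof of Theorem B

Put $b=a-1-\xi$ and $\kappa=16e^{-b}$. Every point of $M$ with $r>b$ has a radial chart of excess $\xi$, so $b\ge1+\xi$.

On $\{r<a\}$, the map $\Psi$ is an isometry into $\mathbb H^{k+n}$ that preserves polar coordinates. Since $r\le s$, the metric $g$ has the required form on the ball of radius $a$.

Now let $p$ have $s(p)=s_0\ge b$; this includes every point outside $B_{a-1-\xi'}$. Write $r_0=r(p)$. We claim that $p$ has a radial chart with error $O(\epsilon+e^{-b})$ on $U_\kappa$. If $r_0>b$, this is (8).

If $r_0\le b$, let $\Omega(z)$ be the stereographic parametrization (2) of $\mathbb S^{k+n-1}$ about the direction of $p$, with $\tau=1/\sinh s_0$. Put $\Phi(z,t)=(\Omega(z),s_0+t)$, and let $\pi:\mathbb R^{k+n}\to\mathbb R^n$ be the projection. Since $\Omega$ is $\tau$-Lipschitz and $W_{s_0}(t)\le W_b(|t|)$,
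$$\sinh r=|\pi\Omega(z)|\sinh(s_0+t)\le(\sinh r_0+|z|)\,W_{s_0}(t)\le\Big(1+\frac{|z|}{\sinh b}\Big)\sinh(b+|t|).$$
Using $(\log\sinh)'\ge1$ again, we get $r\le b+|t|+|z|/\sinh b<a$ on $U_\kappa$. So on $U_\kappa$ the chart stays in the hyperbolic region, and
$$\Phi^*g=dt^2+W_{s_0}^2f^2|dz|^2=\sigma+O(e^{-2b}).$$
This proves the claim.

Since $e^{-a}\le\epsilon$, the error in the claim is $O(\epsilon)$. Apply the observation with $\xi'=\xi-e^{-a/2}$. The extra term occurs only when $16e^{-b}>e^{-a/2}$, that is, when $1<256e^{2+2\xi}e^{-a}$. It is then $O(\epsilon)$ too. ∎

## 4. Two complements

### A numerical constant

In the range $0<\xi'\le\xi-16e^{-a}$ of Theorem A, one can take $C=10^4Q^6$, where $Q=e^{1+\xi}$.

Indeed, the bounds behind (3) are $\|W_c-e^t\|\le Q\delta^2$ for $c\ge r_0$, together with $\|f-1\|\le\delta^2$ and $\|m-1\|\le6\delta$. For functions of separate variables, the product inequality holds without the factor 4. So $fW_{s_0}$ and $mW_{s_0}$ are within $13Q\delta$ of $e^t$, and their squares are within $780Q^2\delta$ of $e^{2t}$. Likewise $\|E\|<\epsilon+12Q^2\delta^2$.

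By (7), $|\partial_i\rho|\le14Q^2$ and $|\partial_i\partial_j\rho|\le200Q^4$, so $\|E(y,\rho)\|\le400Q^4\|E\|$. Finally, $r_0\ge1$ gives $\delta\le3e^{-r_0}$ and $\delta^2\le2e^{-r_0}$. The total error is therefore less than $10^4Q^6(\epsilon+e^{-r_0})$.

### The optimal rate

**Proposition.** *There are $C'$ and $a_0$, depending on $n,k,\xi$, such that for $a\ge a_0$ and $0<\xi'\le\xi-16e^{-a}$, Theorem A holds with excess $\xi'$ and $\eta=C'(\epsilon+e^{-2a})$. For $n\ge2$ the exponent $2$ cannot be increased.*

*Proof.* Constants may now depend on $n$ and $k$. By (3), (6) and Step 4, for $|x|,|y|<1$ and $|t|<1+\xi'$,
$$\Phi^*g=dt^2+e^{2t}\big(|dx|^2+(1+2\,v\cdot x)|dy|^2\big)+O(\epsilon+\delta^2).$$
We remove the term linear in $v$ by the change of variables
$$G(x,y)=\Big(x+\tfrac12|y|^2v,\ \ e^{-v\cdot x-|v|^2/2}\,y\Big).$$

On the unit ball, $|y|^2<1-|x|^2\le e^{-|x|^2}$. So the first component of $G$ has length less than $|x|+\frac12(1-|x|^2)\le1$, and the second has length less than $e^{-|x+v|^2/2}\le1$. Also $G(0)=0$, and $G$ is within $O(\delta)$ of the identity in $C^3$. For large $a$, it therefore embeds the unit ball in $\{|x|<1,\ |y|<1\}$.

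Up to $O(\delta^2)$, the differentials of the two components are
$$dx+(y\cdot dy)\,v\qquad\text{and}\qquad(1-v\cdot x)\,dy-(v\cdot dx)\,y .$$
On substitution, the terms linear in $v$ cancel. Hence $(x,y,t)\mapsto\Phi(G(x,y),t)$ is a radial chart with error $O(\epsilon+\delta^2)$.

For optimality, use a cutoff function to modify the metrics $h_r$ of $\mathbb H^n$ so that $\phi^*h=\sigma$ in one radial chart at radius $r_0=a+1$. Let $S=\{\phi(0,0)\}$. The hypothesis then holds for every $\epsilon>0$.

By the warped product curvature formula [5], a plane spanned by a unit vector $Y$ tangent to $M$ and a vector tangent to $\mathbb H^k$ has curvature $-\operatorname{Hess}(\cosh r)(Y,Y)/\cosh r$. For $Y=\partial_{y_1}$ at $\phi(0,0)$ this equals $-\tanh r_0$, which differs from $-1$ by at least $e^{-2r_0}$. A chart with small error $\eta$ forces curvature $-1+O(\eta)$ at its center. So $\eta$ is at least a positive constant times $e^{-2a}$. ∎
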